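# Nonparametric "regression" with errors positioned at end-points: a short proof of the limit theorem

Claude

*Autonomous unpublished manuscript*

When regression errors are positioned at the lower end-point of their distribution, the regression function can be estimated by the highest plane that passes under nearby data. The main theorem of Hall and Van Keilegom (2009) gives the limit distribution of this estimator and the convergence of its second moment. We give a short, complete proof. The sample is constructed from the same random variables that define the limit. A fixed slope then bounds the estimator from below, and a fixed weighted average bounds it from above, so the optimal slope and the points that determine it never have to be controlled. One calculation covers every balance between bias and noise, both in the interior of the design region and near its boundary. The argument also shows that the published limit needs correction in two edge cases.

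## 1. Introduction

Regression with one-sided errors arises in the study of auctions, records and production frontiers. The natural estimators solve linear programmes, and their behaviour is governed by a few extreme observations. For linear models, limit theory was developed by Smith (1994) and Knight (2001), and was extended to extreme regression quantiles by Chernozhukov (2005). Jeong and Park (2006) treated convex-hull estimators of frontiers.

Hall and Van Keilegom (2009) studied a local linear estimator, allowing multivariate covariates, non-negligible bias and an error distribution whose shape varies with the covariate. Their Theorem 1 underlies their results on smoothing and bandwidth choice. Its proof starts from a limit theorem for extreme errors and their concomitants. It then asserts that the optimal slope and the active indices stay bounded, and considers three bandwidth regimes separately. Only interior points are treated, and the bound needed for second moments is deferred to a longer version of the paper, which we have not seen.

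Related arguments also follow the optimiser to the limit. Knight (2001) used point-process convergence and epi-convergence. For a univariate local polynomial estimator, Drees *et al.* (2014) used point-process convergence, Skorohod representation and uniqueness of the solution of the limiting programme. Jirak *et al.* (2014) and Selk *et al.* (2020) obtained convergence rates for local polynomial estimators, but these do not identify the limit distribution.

The present paper proves the theorem without any of these convergence results, and without boundedness or uniqueness of an optimiser. The estimator is the *value* of a linear programme, so it is both a supremum over slopes and an infimum over weighted averages. Each description gives one of the two inequalities required.

The ingredients are classical. We use Rényi's (1953) representation of order statistics, from which Hall (1978) derived the variables appearing in the limit. Constructing the sample from the limiting variables follows LePage *et al.* (1981). Bounding a value by primal and dual feasible points is standard in optimisation, and the dual form is the one used in data envelopment analysis. Our moment bound uses extremes over finitely many cells, as do Jirak *et al.* (2014). What is offered here is their combination into a proof of the whole theorem.

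One consequence may seem surprising. When bias is negligible, the estimator might be expected to behave like the smallest local error, and the published statement says that it does. It does not, because the plane can be tilted about the lowest point until it meets others. Section 3.2 makes this precise.

## 2. Methodology

### 2.1. Model

We observe pairs $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, for $1\le i\le n$, with

$$Y_i=a(X_i)+\varepsilon_i. \tag{2.1}$$

The errors are positive. Given $X_i=x$, their density satisfies

$$f(t|x)=b(x)c(x)t^{c(x)-1}+\mathrm O(t^{c(x)+d-1})\qquad\text{as }t\downarrow0, \tag{2.2}$$

where $d>0$ is fixed.

### 2.2. Nonparametric estimation of $a$

Let $h=h(n)$ be a bandwidth, and call the ball of radius $h$ about $x$ the *window*. The estimator is the greatest height at $x$ of a plane lying under all the data in the window:

$$\tilde a(x)=\sup_{\beta\in\mathbb R^p}\ \min_{i:\,\|X_i-x\|\le h}\{Y_i-\beta^{\mathrm T}(X_i-x)\}. \tag{2.3}$$

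It can equal $+\infty$, for instance when the window is empty. When discussing moments we therefore use a modified estimator $\tilde a^*(x)$, defined by either of two rules:

- replace $\tilde a(x)$ by a fixed constant when it is infinite;
- replace $\tilde a(x)$ by zero when $|\tilde a(x)|>B$, where $B$ is fixed.

### 2.3. Outline of the argument

We realise the rescaled data and their limit on one probability space, so that the $j$th lowest data point converges to the $j$th limiting point. A weighted average involves finitely many points, and so passes to the limit. This gives the upper bound. For a fixed slope, the first $k$ points pass to the limit and all the others are handled by monotonicity. This gives the lower bound. Finally, one low point in each orthant is enough to hold the plane down, and this gives the moments.

## 3. Theoretical properties

### 3.1. Limit distribution of the estimator of $a$

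The conditions are those of Hall and Van Keilegom (2009).

> The pairs $(X_i,\varepsilon_i)$ are independent copies of $(X,\varepsilon)$. The density $g_X$ of $X$ is supported on a compact set $\mathcal R$, on which it is continuous and positive. Expansion (2.2) holds uniformly on $\mathcal R$, with $b$ and $c$ Hölder continuous and bounded away from zero and infinity. For some $\eta>0$, $\sup_xE(\varepsilon^{2+\eta}|X=x)<\infty$. (3.1)

> Either $x=x_1$ is a fixed interior point of $\mathcal R$, or $x=x_1+shv$, where $s>0$ and $x_1\in\partial\mathcal R$ are fixed. In the second case $\partial\mathcal R$ is, near $x_1$, a continuously differentiable hypersurface with $\mathcal R$ on one side, and $v$ is the inward unit normal at $x_1$. (3.2)

> The function $a$ has continuous first and second derivatives, $\dot a$ and $\ddot a$, on $\mathcal R$. (3.3)

> For some $0<\eta<1/(2p)$ and all large $n$, $\;n^{\eta-1/p}<h<n^{-\eta}$. (3.4)

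From now on $b=b(x_1)$, $c=c(x_1)$ and $q(u)=\frac12u^{\mathrm T}\ddot a(x_1)u$. Let $\mathcal U=\{u:\|u\|\le1\}$ in the interior case, and $\mathcal U=\{u:\|u\|\le1,\ v^{\mathrm T}u\ge-s\}$ in the boundary case. Put $w=|\mathcal U|\,g_X(x_1)$, where $|\mathcal U|$ denotes volume.

Let $E_1,E_2,\ldots$ be independent standard exponential variables, let $\gamma$ be Euler's constant, and put

$$\Gamma_j=\exp\Big\{-\sum_{i\ge j}\frac{E_i-1}{i}-\gamma+\sum_{i<j}\frac1i\Big\},\qquad Z_j=\Gamma_j^{1/c}. \tag{3.5}$$

The series converges almost surely, because its terms are independent and centred, with summable variances. Let $U_1,U_2,\ldots$ be independent, uniform on $\mathcal U$ and independent of the $E_i$. For $\rho_1,\rho_2\ge0$ define

$$Q(\rho_1,\rho_2)=\sup_{\beta\in\mathbb R^p}\ \inf_{j\ge1}\{\beta^{\mathrm T}U_j+\rho_1q(U_j)+\rho_2b^{-1/c}Z_j\}. \tag{3.6}$$

**Theorem 1.** *Assume (3.1)–(3.4).*

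*(a) If $(wnh^p)^{1/c}h^2\to\rho\in[0,\infty)$, then $(wnh^p)^{1/c}\{\tilde a(x)-a(x)\}\to Q(\rho,1)$ in distribution.*

*(b) If $(nh^p)^{1/c}h^2\to\infty$, then $h^{-2}\{\tilde a(x)-a(x)\}\to Q(1,0)$ in distribution.*

*If $\tilde a$ is replaced by $\tilde a^*$, with $B>|a(x_1)|$ under the second rule, then the same limits hold and second moments converge to those of the limits, which are finite.*

We shall prove both parts at once. Put $m=wnh^p$ and $\sigma=m^{-1/c}$, and let $r=r(n)>0$ be any sequence such that

$$h^2/r\to\rho_1<\infty,\qquad\sigma/r\to\rho_2<\infty. \tag{3.7}$$

Section 4 shows that

$$T_n\equiv\{\tilde a(x)-a(x)\}/r\to Q(\rho_1,\rho_2) \tag{3.8}$$

in distribution, with convergence of second moments for $\tilde a^*$. Part (a) is the case $r=\sigma$, and part (b) is the case $r=h^2$.

### 3.2. Relation to the published statement

We read the set $\mathcal U(x)$ of Hall and Van Keilegom (2009) as centred at the origin, as their rescaling requires. Their limit $Q_1(\rho_1,\rho_2|x_1)$ is (3.6) with $\rho_1\beta$ in place of $\beta$, so the two agree whenever $\rho_1>0$. Theorem 1 is therefore identical to their theorem except in two cases. In both, the published version cannot hold as printed.

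*The case $\rho=0$.* Here their limit reduces to $b^{-1/c}Z_1$. However, take $\beta=\delta U_1$ in (3.6), with $0<\delta<b^{-1/c}(Z_2-Z_1)$. The first term is $b^{-1/c}Z_1+\delta\|U_1\|^2$, and all the others are at least $b^{-1/c}Z_2-\delta$. Hence $Q(0,1)>b^{-1/c}Z_1$ almost surely, and the two distributions differ.

*Part (a) near the boundary, with $s<1$.* Their normalising constant $w_x$ uses the volume of the whole unit ball in place of $|\mathcal U|$. With that normalisation, (3.8) gives the limit $Q(\rho,\tau)$, where $\tau=(w_x/w)^{1/c}>1$. This differs in distribution from $Q(\rho,1)$, since $Q(\rho,\tau)\ge Q(\rho,1)+(\tau-1)b^{-1/c}Z_1$.

Neither correction affects convergence rates.

## 4. Technical arguments

### 4.1. Preliminaries

Throughout, $n$ is large, and $C$ and $\kappa$ denote positive constants whose values may change. By (3.4), $\kappa n^{p\eta}\le m\le n$.

*The window.* Put $\mathcal U_n=\{u:\|u\|\le1,\ x+hu\in\mathcal R\}$. In the interior case $\mathcal U_n=\mathcal U$. In the boundary case the rescaled boundary is a graph over the plane $v^{\mathrm T}u=-s$, whose height and slope tend to zero uniformly on bounded sets. In both cases, therefore, $\mathcal U_n$ lies within distance $\mathrm o(1)$ of $\mathcal U$ and differs from it by a set of volume $\mathrm o(1)$. It also contains a fixed ball about the origin, and is star-shaped about the origin.

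Write $V_i=(X_i-x)/h$. In (2.3), replace $\beta$ by $\dot a(x)-r\beta/h$ and apply Taylor's theorem to $a(X_i)$. This gives

$$T_n=\sup_\beta\ \min_{i:\,\|V_i\|\le1}\{\beta^{\mathrm T}V_i+\rho_1q(V_i)+\varepsilon_i/r\}+\mathrm o(1), \tag{4.1}$$

where the remainder is bounded by a non-random sequence tending to zero.

*The errors.* Let $F_u$ be the distribution function of $\varepsilon$ given $X=x+hu$. Hölder continuity and (3.4) imply that $|c(x+hu)-c|\log n\to0$, uniformly on $\mathcal U_n$. Hence, integrating (2.2), we have for a small fixed $t_0>0$,

$$F_u(t)=bt^c\{1+\mathrm o(1)+\mathrm O(t^d)\}\qquad\text{uniformly in }u\in\mathcal U_n\text{ and }\sigma^2\le t\le t_0. \tag{4.2}$$

*Duality.* Given points $u_j\in\mathbb R^p$, call weights $\lambda_j\ge0$ *balanced* if only finitely many are non-zero, $\sum\lambda_j=1$ and $\sum\lambda_ju_j=0$. The following standard facts are proved for completeness.

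**Lemma.** *Let $S=\sup_\beta\inf_j(\beta^{\mathrm T}u_j+y_j)$, where the $y_j$ are bounded below.*

*(i) $S\le\sum\lambda_jy_j$ for all balanced weights.*

*(ii) If the origin is interior to the convex hull of the $u_j$, then $S$ is the infimum of these sums.*

*(iii) If there are finitely many points and $S<\infty$, then $\min y_j\le S\le\max y_j$.*

**Proof.** Part (i) holds because an infimum does not exceed an average.

For (ii), let $\phi(u)$ be the infimum of $\sum\lambda_jy_j$ over finite convex combinations with $\sum\lambda_ju_j=u$. The function $\phi$ is finite and convex on the hull, so it has a supporting plane at the interior point $0$. That is, $\phi(u)\ge\phi(0)-\beta^{\mathrm T}u$ for some $\beta$. Since $y_j\ge\phi(u_j)$, we obtain $S\ge\phi(0)$.

For (iii), $\beta=0$ gives the lower bound. If no balanced weights existed, separation would give a $\beta$ with $\beta^{\mathrm T}u_j>0$ for all $j$, and its large multiples would make $S=\infty$. So balanced weights exist, and (i) applies. ∎

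### 4.2. Proof of Theorem 1: convergence in distribution

*Step 1: construction of the sample.* The number $N$ of observations in the window is binomial with mean asymptotic to $m$, so $N/m\to1$ in probability. Given $N$, their positions $V_i$ are independent, with density proportional to $g_X(x+hu)$ on $\mathcal U_n$. The total variation distance $\delta_n$ between this distribution and the uniform distribution on $\mathcal U$ tends to zero.

Still given $N$, the variables $F_{V_i}(\varepsilon_i)$ are independent, uniform on $(0,1)$ and independent of the positions. Label the observations so that these uniform variables increase. This does not change the joint distribution of the positions, or their independence from the uniform variables.

It is immediate from (3.5) that $\Gamma_j/j\to1$ almost surely, and that

$$\Gamma_j/\Gamma_{k+1}=\exp\Big(-\sum_{i=j}^kE_i/i\Big),\qquad1\le j\le k.$$

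Rényi's (1953) representation states that the right-hand sides are jointly distributed as the increasing order statistics of $k$ independent uniform variables.

We may therefore construct the data in the window from the variables in (3.6), as follows. Take $N$ independent of those variables. Take $V_j=V_j(n)$, with the distribution above, so that $P(V_j\ne U_j)=\delta_n$ (maximal coupling), the pairs $(U_j,V_j)$ being independent of one another, of $N$ and of the $E_i$. Then set

$$\varepsilon_j=F_{V_j}^{-1}(\Gamma_j/\Gamma_{N+1}),\qquad1\le j\le N,$$

where $F_u^{-1}$ is the quantile function. This leaves the distribution of $T_n$ unchanged.

Every subsequence has a further subsequence along which $N/m\to1$ almost surely and $\sum\delta_n<\infty$. It suffices to prove that $T_n\to Q(\rho_1,\rho_2)$ almost surely along such a subsequence. With probability 1, we then have:

- $\Gamma_{N+1}/m\to1$ and $\Gamma_j\uparrow\infty$;
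- for each $j$, $V_j=U_j$ for all large $n$, by the Borel–Cantelli lemma;
- the $U_j$ are dense in $\mathcal U$, so the origin is interior to their convex hull.

Fix an outcome with these properties. The rest of the argument is deterministic.

By (4.2), $mF_u(\sigma z)\to bz^c$ uniformly in $u$, for each $z>0$. Also, $F_u^{-1}(\xi)\le t$ if and only if $\xi\le F_u(t)$. Hence, for each fixed $k$,

$$\sigma^{-1}F_u^{-1}(\Gamma_k/\Gamma_{N+1})\to\zeta_k\equiv b^{-1/c}Z_k\qquad\text{uniformly in }u\in\mathcal U_n. \tag{4.3}$$

Put $y_{nj}=\rho_1q(V_j)+\varepsilon_j/r$ and $y_j=\rho_1q(U_j)+\rho_2\zeta_j$. Then $y_{nj}\to y_j$ for each $j$, and

$$T_n=\sup_\beta\min_{j\le N}(\beta^{\mathrm T}V_j+y_{nj})+\mathrm o(1),\qquad Q(\rho_1,\rho_2)=\sup_\beta\inf_{j\ge1}(\beta^{\mathrm T}U_j+y_j).$$

*Step 2: upper bound.* Fix weights that are balanced for the $U_j$. They involve finitely many indices, so for large $n$ they are also balanced for $V_1,\ldots,V_N$. By part (i) of the lemma,

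$$T_n\le\sum\lambda_jy_{nj}+\mathrm o(1)\to\sum\lambda_jy_j.$$

Taking the infimum over the weights, and using part (ii), gives $\limsup T_n\le Q(\rho_1,\rho_2)<\infty$.

*Step 3: lower bound.* Fix $\beta$ and $k$, and put

$$G=\inf_j(\beta^{\mathrm T}U_j+y_j),\qquad M=\inf_{u\in\mathcal U}\{\beta^{\mathrm T}u+\rho_1q(u)\}.$$

For each $j\le k$, the term $\beta^{\mathrm T}V_j+y_{nj}$ has a limit that is at least $G$. For $j>k$ we have $\varepsilon_j\ge F_{V_j}^{-1}(\Gamma_k/\Gamma_{N+1})$, and $V_j$ is within $\mathrm o(1)$ of $\mathcal U$. By (4.3), all these terms are at least $M+\rho_2\zeta_k-\mathrm o(1)$, uniformly in $j$. Therefore

$$\liminf T_n\ge\min(G,\ M+\rho_2\zeta_k).$$

If $\rho_2>0$, the second entry tends to infinity with $k$. If $\rho_2=0$, it equals $G$, because the $U_j$ are dense in $\mathcal U$. Thus $\liminf T_n\ge G$. Taking the supremum over $\beta$ gives $\liminf T_n\ge Q(\rho_1,\rho_2)$, which proves (3.8).

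### 4.3. Proof of Theorem 1: second moments

We return to the original sample. Let $A(t)$ be the event that at least one of the $2^p$ closed orthants contains no $V_i$ with $\|V_i\|\le1$ and $\varepsilon_i\le t$. Outside $A(t)$, for every $\beta$ some such point has $\beta^{\mathrm T}V_i\le0$. This bounds (4.1) from above, and the choice $\beta=0$ bounds it from below. Hence

$$|T_n|\le C+t/r\qquad\text{outside }A(t). \tag{4.4}$$

Decrease $t_0$, if necessary, so that (4.2) gives $F_u(t)\ge\frac12bt^c$ for $\sigma\le t\le t_0$. Since $\mathcal U_n$ contains a fixed ball about the origin, each observation supplies the required point in a given orthant with probability at least $\kappa mt^c/n$. By independence,

$$P\{A(t)\}\le2^p\exp(-\kappa mt^c),\qquad\sigma\le t\le t_0. \tag{4.5}$$

Put $A=A(t_0)$ and $T_n^*=\{\tilde a^*(x)-a(x)\}/r$. Outside $A$, (2.3) and Taylor's theorem give, in the same way, $|\tilde a(x)-a(x)|\le Ch^2+t_0$. So $T_n^*=T_n$ there, provided that under the second rule we choose $t_0<B-|a(x_1)|$. As $P(A)\to0$, $T_n^*$ has the same limit distribution as $T_n$.

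Now take $t=\min(\sigma z,t_0)$ in (4.4) and (4.5). Since $\sigma/r$ is bounded and $m\sigma^c=1$,

$$P\{|T_n^*|>C(1+z),\ A^{\mathrm c}\}\le2^p\exp(-\kappa z^c),\qquad z\ge1,$$

the event being empty when $\sigma z>t_0$. Thus the variables $(T_n^*)^2I(A^{\mathrm c})$ are uniformly integrable.

On $A$, the estimator $\tilde a^*(x)$ is either a fixed constant or a finite value of (2.3). Part (iii) of the lemma shows that in either case $|\tilde a^*(x)-a(x)|\le C+\sum_{i\le n}\varepsilon_i$. By Hölder's and Minkowski's inequalities, with $\eta$ as in (3.1),

$$E\{(T_n^*)^2I(A)\}\le Cr^{-2}n^2P(A)^{\eta/(2+\eta)}\le Cn^{2+2/c}\exp(-\kappa m)\to0,$$

because $m$ grows at least as fast as a positive power of $n$. It follows that $E\{(T_n^*)^2\}\to E\{Q(\rho_1,\rho_2)^2\}<\infty$. This completes the proof of Theorem 1. ∎

## 5. Conclusion

The limit theorem for the local linear end-point estimator follows from an exact representation of the sample, two one-sided bounds and a count over orthants. The saving comes from studying the value of the linear programme and leaving its solution alone. This removes the need to localise the optimal slope, and lets the noise-dominated, balanced and bias-dominated regimes be treated together. We have not considered the smoothed estimator or the minimax lower bounds, which are the subjects of Theorems 2 and 3 of Hall and Van Keilegom (2009).
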